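\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Char}{\mathrm{ch}\,}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
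\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Equivariant vector bundles over quantum conjugacy classes of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t$ be a semi-simple element of a simply connected simple complex group $G$, and let $q$ be not a root of unity.
We give a necessary and sufficient condition on $(t,q)$ for the pseudo-parabolic category of $U_q(\g)$ attached to $t$ to be semi-simple.
It always holds for $t$ of finite order. Under this condition the pseudo-parabolic Verma modules are irreducible and have classical characters
and fusion rules, which for even spheres proves a conjecture of Mudrov.
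We deduce a quantization of the class of $t$ and of all equivariant vector bundles over it, for every $G$ including the exceptional groups,
and complete reducibility over the coideal subalgebras attached to points of the quantum class.
\end{abstract}
{\small \underline{AMS classification codes}: 17B10, 17B37, 53D55.}

\section{Introduction}
This paper is concerned with quantization of equivariant vector bundles over semi-simple conjugacy classes of a simple complex algebraic group $G$.
We treat all classes of all groups at once and find exactly for which values of $q$, roots of unity apart,
the underlying category of highest weight modules is semi-simple.

Take $G$ simply connected, and let $t$ be a point of its maximal torus, with centralizer $K$ and conjugacy class $O_t\simeq G/K$.
The class carries the Semenov-Tian-Shansky bracket \cite{STS}. One seeks to quantize $\C[O_t]$ by operators on a highest weight
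$U_q(\g)$-module $M_\la$, called the base module. Vector bundles should then come from direct summands of $V\tp M_\la$ with finite-dimensional $V$.
If the simple roots of $\k=\mathrm{Lie}(K)$ are simple in $\g$, parabolic induction is available, \cite{DM}.
In general no quantum subgroup corresponds to $K$. The induced modules are then replaced with pseudo-parabolic modules $M_{\la,\xi}$,
which are defined by generators and relations and labelled by the highest weights $\xi$ of irreducible $K$-modules $X_\xi$.

This approach was carried out by Mudrov for even spheres in \cite{M1}. The main theorem there states that $V\tp M_\la$ is completely reducible
for all $q$ and that its summands are pseudo-parabolic for generic $q$. Conjecture 1 in the arXiv version of \cite{M1} asserts that the latter holds for all $q$.
Jones and Mudrov proved semi-simplicity for the quaternionic projective plane \cite{JM}.
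The most general result known to us is \cite{M2}. It covers the four classical series,
for almost all $q$ outside a set determined by the spectrum of $\mathrm{Ad}_t$; even for $t$ of finite order it allows finitely many exceptional $q$.
The exceptional groups are left open there (conjugacy classes of $G_2$ are studied in \cite{BMO}).
For Levi subalgebras of any type, Hoshino obtained a semi-simplicity criterion in the setting of deformed quantum groups \cite{H}.

We settle the question for all $G$, all $t$, and all $q$ that are not roots of unity. Let $\kappa$ be the half-sum of positive roots of $\k$.
We prove in Theorem \ref{main} that the modules $V\tp M_\la$ are all completely reducible {\em if and only if}
\begin{equation}
\al(t)\,q^{2(\kappa,\al)}\notin q^{(\al,\al)\Z}\quad\mbox{for every root $\al$ of $\g$ that is not a root of $\k$.}
\label{nonres}
\end{equation}
The same condition is equivalent to irreducibility of all $M_{\la,\xi}$, and it implies that their characters and fusion rules are classical.
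It holds automatically when $t$ has finite order, so the conjecture of \cite{M1} follows.

Under (\ref{nonres}), we show that the locally finite part of $\End(M_\la)$ is a quotient of the reflection equation algebra and depends only on the class of $t$.
This independence was known for the classical groups and expected in general, \cite{M2}.
All finitely generated equivariant modules over this algebra are projective. The algebra and its irreducible equivariant modules form flat families over the entire set of admissible $q$,
whose fibers at $q=1$ are $\C[O_t]$ and the classical vector bundles.
Finally, every one-dimensional representation of the algebra yields a coideal subalgebra of $U_q(\g)$, over which all finite-dimensional modules split with the classical branching rule.

The method of \cite{M1,JM,M2} rests on extremal projectors and explicit singular vectors. We use Jantzen's translation principle \cite{J1} instead,
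applied to the system of integral roots of the highest weight.
Theorem \ref{KW} below is a quantum counterpart of results of Kac and Wakimoto \cite{KW}.
For an indeterminate $q$, integral root systems and the blocks of the quantum category $\O$ were recently described by Futorny and Liu \cite{FL}.
Theorem \ref{Kostant} follows the classical solution of Kostant's problem for quotients of dominant Verma modules, \cite{J2}.
Quantum versions of it are treated in \cite{JL,KST,VY}; we give a proof that is valid at every complex $q$ other than a root of unity.

The exposition proceeds as follows. In Section 2 we classify the irreducible highest weight modules whose tensor products with all finite-dimensional modules are completely reducible.
Section 3 applies this to pseudo-parabolic modules. Section 4 deals with the quantized coordinate ring, vector bundles, their classical limit, and coideal subalgebras.
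Appendix A contains two facts about annihilators of Verma modules, and Appendix B a characterization of the dimension function of $K$.

\section{Tensor products with highest weight modules}
No conjugacy class appears in this section. We work with an arbitrary highest weight and show that complete reducibility is governed by its integral roots.

\subsection{The quantum group and integral roots}
Let $\g$ be a simple complex Lie algebra with Cartan subalgebra $\h$, root system $\Rm\supset\Rm^+\supset\Pi$, weight lattice $\La$, and Weyl group $W$.
Fix a $W$-invariant inner product that is rational and positive definite on $\La$. Put $\al^\vee=2\al/(\al,\al)$, and let $\rho$ be the half-sum of positive roots.
We write $\mu\leqslant\nu$ if $\nu-\mu\in\Z_+\Pi$.

The maximal torus of the simply connected group $G$ is $T=\Hom(\La,\C^\times)$.
The characters $\Tr_V$ of $G$-modules span $\C[T]^W$, so they separate $W$-orbits.
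By Steinberg's theorem \cite{St}, the centralizer of any $x\in T$ in $G$ is connected. Hence the stabilizer of $x$ in $W$ is generated by the reflections $s_\al$ with $\al(x)=1$.

Throughout, $q=e^\hbar$ is not a root of unity, $q^x=e^{\hbar x}$, and $q_\al=q^{(\al,\al)/2}$.
For $\la\in\h^*$ define $q^\la\in T$ by $\mu(q^\la)=q^{(\la,\mu)}$. The map $\nu\mapsto q^\nu$ is injective on $\La_\Qbb=\La\tp\Qbb$.

The algebra $U=U_q(\g)$ is generated by $e_\al,f_\al$, $\al\in\Pi$, and by the group algebra $U_q(\h)$ of $\La$ with basis $q^{h_\mu}$. The relations are
$$
q^{h_\mu}e_\al=q^{(\mu,\al)}e_\al q^{h_\mu},\quad q^{h_\mu}f_\al=q^{-(\mu,\al)}f_\al q^{h_\mu},\quad
[e_\al,f_\bt]=\delta_{\al\bt}\frac{q^{h_\al}-q^{-h_\al}}{q_\al-q_\al^{-1}},
$$
together with the Serre relations, see \cite{J3}. The elements $q^{h_\mu}$ are group-like, and
$$
\Delta(e_\al)=e_\al\tp1+q^{h_\al}\tp e_\al,\quad \Delta(f_\al)=f_\al\tp q^{-h_\al}+1\tp f_\al .
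$$
The antipode is denoted by $\gm$. Using $\La$ rather than the root lattice in $U_q(\h)$ does not change the submodules of the modules below.

Let $\Fin_q(\g)$ be the category of finite-dimensional modules with weights in $\La$.
It is semi-simple with classical characters, and we use one letter for its object and for the corresponding $G$-module.
The Verma module of highest weight $\la$ is denoted by $\hat M_\la$, its highest vector by $1_\la$, and its irreducible quotient by $L_\la$.
For $V\in\Fin_q(\g)$, the module $V\tp\hat M_\la$ is generated by $V\tp1_\la$ over $U_q(\g_-)$. It has a filtration in which $\hat M_{\la+\nu}$ occurs $\dim V[\nu]$ times.

For $\la\in\h^*$ put
$$
z_\la=q^{2(\la+\rho)}\in T,\qquad \Rm_\la=\{\al\in\Rm\mid\al(z_\la)\in q^{(\al,\al)\Z}\}.
$$
For $\al\in\Rm_\la$ define $n_\al(\la)\in\Z$ by $\al(z_\la)=q^{n_\al(\la)(\al,\al)}$. The set $\Rm_\la$ depends only on the coset $\la+\La$, and
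$$
n_\al(\la+\nu)=n_\al(\la)+(\nu,\al^\vee),\quad\nu\in\La,\qquad s_\al z_\la=z_{\la-n_\al(\la)\al}.
$$
The last equality shows that $\Rm_\la$ is a root system. Let $W_\la$ be its Weyl group and $\Pi_\la$ the basis of $\Rm^+_\la=\Rm_\la\cap\Rm^+$.

Since $\mu\mapsto z_\mu$ is injective on $\la+\La$, the rule $z_{w\bullet\mu}=wz_\mu$ defines an action of $W_\la$ on this coset, with
$$
s_\al\bullet\mu=\mu-n_\al(\mu)\al,\qquad w\bullet(\mu+\nu)=w\bullet\mu+w\nu .
$$
It extends to an affine action on $\la+\La_\Qbb$, which has a fixed point $o$ because $W_\la$ is finite. Put $\bar\mu=\mu-o\in\La_\Qbb$. Then
$\overline{w\bullet\mu}=w\bar\mu$ and $n_\al(\mu)=(\bar\mu,\al^\vee)$.
We call $\mu$ {\em regular dominant} if $n_\al(\mu)>0$ for all $\al\in\Rm^+_\mu$. Such a weight is the greatest element of its orbit, and its stabilizer is trivial.

\subsection{Linkage}
We rely on the Shapovalov determinant of De Concini and Kac, \cite{DCK}, Proposition 1.9.
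In a PBW basis, the determinant of the contravariant form on $\hat M_\la[\la-\bt]$ equals
$$
\prod_{\al\in\Rm^+}\prod_{m\geqslant1}\bigl(\al(z_\la)-q^{m(\al,\al)}\bigr)^{p(\bt-m\al)},
$$
where $p$ is the Kostant partition function, up to a factor that does not vanish for any $\la$ when $q$ is not a root of unity.
Along the line $\la+\tau\rho$, each binomial has at most a simple zero at $\tau=0$. Therefore the Jantzen filtration \cite{J1}
$\hat M_\la\supset\hat M^1_\la\supset\hat M^2_\la\supset\ldots$, in which $\hat M^1_\la$ is the maximal submodule, satisfies
\begin{equation}
\sum_{i\geqslant1}\Char\hat M^i_\la=\sum_{\al\in\Rm^+_\la,\ n_\al(\la)>0}\Char\hat M_{s_\al\bullet\la}.
\label{sum}
\end{equation}
The next two statements are standard consequences. We include proofs because $q$ and $\la$ are arbitrary.

\begin{propn}
\label{link}
\begin{enumerate}
\item The module $\hat M_\la$ has finite length. If $L_\mu$ is a composition factor, then $\mu\in W_\la\bullet\la$ and $\la-\mu\in\Z_+\Pi_\la$.
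\item If $\al\in\Rm^+_\la$ and $n_\al(\la)>0$, then $\hat M_\la$ contains a submodule $\hat M_{s_\al\bullet\la}$.
\end{enumerate}
\end{propn}
\begin{proof}
By (\ref{sum}), an irreducible subquotient $L_\mu$ with $\mu\neq\la$ also occurs in some $\hat M_{s_\al\bullet\la}$ with $n_\al(\la)>0$.
Induction on the height of $\la-\mu$ gives the conditions on $\mu$. They leave finitely many $\mu$, each of finite multiplicity, whence 1).

Fix $\al\in\Rm^+$ and $m>0$, and consider the hypersurface of points $q^\la\in T$ with $\al(z_\la)=q^{m(\al,\al)}$.
No root other than $\pm\al$ is constant on a component of it, so the points with $\Rm_\la=\{\pm\al\}$ are dense.
At such a point, (\ref{sum}) shows that $\la-m\al$ is the highest weight of $\hat M^1_\la$. Existence of a singular vector of weight $\la-m\al$ is a Zariski closed condition,
so it holds on the entire hypersurface. This vector generates a Verma module because $U_q(\g_-)$ has no zero divisors.
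\end{proof}

Let $\O[\la]$ be the category of $U_q(\h)$-diagonalizable modules of finite length with composition factors $L_\mu$, $\mu\in\la+\La$.
It is stable under tensor product with $\Fin_q(\g)$. It is also stable under the duality defined by the anti-automorphism that swaps $e_\al$ with $f_\al$ and fixes $U_q(\h)$.
This duality preserves every $L_\mu$.

\begin{lemma}
\label{blocks}
\begin{enumerate}
\item An extension of $L_\mu$ by $L_\nu$ in $\O[\la]$ splits unless $\mu$ and $\nu$ are distinct points of one $W_\la$-orbit.
Hence every $N\in\O[\la]$ is a direct sum, over the orbits, of submodules $N^{(\mu)}$ with composition factors labelled by $W_\la\bullet\mu$.
\item If $\mu$ is regular dominant, then $\hat M_\mu$ is projective in $\O[\la]$, and $\dim\Hom_U(\hat M_\mu,N)$ equals the multiplicity $[N:L_\mu]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality we may assume that $\nu\not>\mu$. Then a weight vector lifting the highest vector of $L_\mu$ is singular and generates a quotient of $\hat M_\mu$.
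If the extension does not split, this quotient contains $L_\nu$. So $L_\nu$ occurs in $\hat M^1_\mu$, and Proposition \ref{link} gives 1).
If $\mu$ is regular dominant, all weights of $N^{(\mu)}$ are $\leqslant\mu$. Thus $\Hom_U(\hat M_\mu,N)=N^{(\mu)}[\mu]$, which is exact in $N$ and has dimension $[N:L_\mu]$.
\end{proof}

\subsection{Regular dominant weights}
\begin{lemma}
\label{wall}
Let $\la$ be regular dominant and $\al\in\Pi_\la$. There are a weight $\mu\in\la+\La$ with stabilizer $\{1,s_\al\}$ in $W_\la$ and an exact endofunctor $\theta$ of $\O[\la]$ such that
$\Char\theta(\hat M_{w\bullet\la})=\Char\hat M_{w\bullet\mu}$ for all $w\in W_\la$.
\end{lemma}
\begin{proof}
As $\al$ is $W$-conjugate to a simple root, there is $\omega\in\La$ with $(\omega,\al^\vee)=1$.
Choose $\eta\in\Z\Pi_\la$ orthogonal to $\al$ and such that $(\eta,\bt)>0$ for all other $\bt\in\Pi_\la$.
For large $k$, the weight $\mu=\la-n_\al(\la)\omega+k\eta$ has $n_\al(\mu)=0$ and $n_\bt(\mu)>0$ for those $\bt$. So its stabilizer is $\{1,s_\al\}$.

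Let $V\in\Fin_q(\g)$ be irreducible with extreme weight $\mu-\la$, and put $\theta(N)=(V\tp N)^{(\mu)}$.
The Verma factors of $V\tp\hat M_{w\bullet\la}$ have highest weights $w\bullet(\la+\nu)$, where $\nu$ ranges over the weights of $V$ with multiplicities.
Suppose that $\la+\nu=y\bullet\mu$ for some $y\in W_\la$. Then $\nu=y\bar\mu-\bar\la$, and
$$
|\mu-\la|^2\geqslant|\nu|^2=|\mu-\la|^2+2(\bar\mu-y\bar\mu,\bar\la).
$$
Here $\bar\mu-y\bar\mu\in\Z_+\Pi_\la$, while $\bar\la$ is positive on $\Pi_\la$. Hence $y\bar\mu=\bar\mu$ and $\nu=\mu-\la$. This weight has multiplicity one in $V$.
\end{proof}

\begin{thm}
\label{KW}
If $\la$ is regular dominant, then
$$
L_\la=\hat M_\la\Big/\sum_{\al\in\Pi_\la}\hat M_{s_\al\bullet\la},\qquad \Char L_\la=\sum_{w\in W_\la}\sgn(w)\,\Char\hat M_{w\bullet\la}.
$$
\end{thm}
\begin{proof}
Let $N$ be any non-zero quotient of $\hat M_\la/\sum_{\al}\hat M_{s_\al\bullet\la}$.
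By Proposition \ref{link}, its class in the Grothendieck group is $\sum_{w\in W_\la}c_w[\hat M_{w\bullet\la}]$ with $c_1=1$.
Fix $\al\in\Pi_\la$ and take $\mu$ and $\theta$ from Lemma \ref{wall}.
The modules $\theta(\hat M_{s_\al\bullet\la})\subset\theta(\hat M_\la)$ have equal characters, so they coincide, and $\theta(N)=0$.
Therefore $\sum_wc_w\Char\hat M_{w\bullet\mu}=0$, that is, $c_{ws_\al}=-c_w$ for all $w$.
This holds for every $\al\in\Pi_\la$, so $c_w=\sgn(w)$.
Thus $\hat M_\la/\sum_\al\hat M_{s_\al\bullet\la}$ and its quotient $L_\la$ have the same character, and it is the stated one.
\end{proof}

\begin{thm}
\label{criterion}
The module $V\tp L_\la$ is completely reducible for all $V\in\Fin_q(\g)$ if and only if $\la$ is regular dominant.
In that case, the highest weights of all irreducible summands are regular dominant.
\end{thm}
\begin{proof}
For $\mu\in\la+\La$ put $a_\mu=\sum_{w\in W_\la}\sgn(w)\Char\hat M_{w\bullet\mu}$. If $\mu$ is fixed by a reflection, then $a_\mu=0$.
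Otherwise $a_\mu=\pm\Char L_{\mu'}$ by Theorem \ref{KW}, where $\mu'$ is the regular dominant point of the orbit of $\mu$.
If $\la$ is regular dominant, then $W$-invariance of $\Char V$ gives
$$
\Char(V\tp L_\la)=\sum_\nu\dim V[\nu]\,a_{\la+\nu}.
$$
Irreducible characters are linearly independent, so all composition factors of $V\tp L_\la$ have regular dominant highest weights.
An orbit contains at most one such weight. Hence $V\tp L_\la$ is completely reducible by Lemma \ref{blocks}.

Conversely, let $V$ be irreducible of highest weight $k\rho$, with $k$ so large that $\mu=\la+k\rho$ is regular dominant.
If $V\tp L_\la$ is completely reducible, it contains $L_\mu$ as a submodule. By adjunction there is a non-zero map $V^*\tp L_\mu\to L_\la$.
Then $\la$ is regular dominant by the first part of the proof.
\end{proof}

\section{Pseudo-parabolic modules}
We now attach a family of modules to a point of the torus and obtain the main result by comparing its integral roots with the roots of the centralizer.

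\subsection{The criterion of semi-simplicity}
Fix $t\in T$. Its centralizer $K$ has the root system $\Rm_\k=\{\al\in\Rm\mid\al(t)=1\}$.
Let $\Pi_\k$ be the basis of $\Rm^+_\k=\Rm_\k\cap\Rm^+$, let $W_\k$ be the Weyl group, and let $\kappa$ be the half-sum of $\Rm^+_\k$.
Irreducible $K$-modules $X_\xi$ are labelled by the set $\La^+_\k$ of $\k$-dominant weights $\xi\in\La$.
The module $X_\xi$ occurs exactly once in the irreducible $G$-module with extreme weight $\xi$.

Following \cite{M1,M2}, we call $\la\in\h^*$ a base weight for $t$ if
$$
z_\la=t\,q^{2\kappa}.
$$
Base weights exist, and we fix any one of them. Then $\Rm_\k\subset\Rm_\la$, and $n_\al(\la+\xi)=(\kappa+\xi,\al^\vee)$ for $\al\in\Rm_\k$ and $\xi\in\La$.
For $\xi\in\La^+_\k$, Proposition \ref{link} allows us to define the pseudo-parabolic module
$$
M_{\la,\xi}=\hat M_{\la+\xi}\Big/\sum_{\al\in\Pi_\k}\hat M_{\la+\xi-m_\al\al},\qquad m_\al=(\xi,\al^\vee)+1 .
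$$
(Our arguments apply to any choice of Verma submodules with these highest weights.) The base module is $M_\la=M_{\la,0}$.
The pseudo-parabolic category $\O_q(t)$ is the full subcategory of submodules of $V\tp M_\la$, $V\in\Fin_q(\g)$.

We call $(t,q)$ {\em non-resonant} if (\ref{nonres}) holds. This means precisely that $\Rm_\la=\Rm_\k$.

\begin{thm}
\label{main}
For any $t\in T$ and any $q$ not a root of unity, the following are equivalent:
\begin{enumerate}
\item[i)] $(t,q)$ is non-resonant,
\item[ii)] $V\tp M_\la$ is completely reducible for all $V\in\Fin_q(\g)$,
\item[iii)] $M_{\la,\xi}$ is irreducible for all $\xi\in\La^+_\k$.
\end{enumerate}
If they hold, then for all $\xi\in\La^+_\k$ and $V\in\Fin_q(\g)$,
\begin{equation}
\Char M_{\la,\xi}=e^\la\,\Char X_\xi\prod_{\al\in\Rm^+\setminus\Rm^+_\k}(1-e^{-\al})^{-1},
\label{char}
\end{equation}
\begin{equation}
V\tp M_{\la,\xi}\simeq\bigoplus_{\eta\in\La^+_\k}M_{\la,\eta}^{\oplus[V\tp X_\xi:X_\eta]}.
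\label{fusion}
\end{equation}
In particular, $\O_q(t)$ is semi-simple, and its irreducible objects are the $M_{\la,\xi}$, $\xi\in\La^+_\k$.
\end{thm}
\begin{proof}
Assume i). Then $\Pi_\la=\Pi_\k$, and $\la+\xi$ is regular dominant for every $\xi\in\La^+_\k$. Theorem \ref{KW} gives $M_{\la,\xi}=L_{\la+\xi}$, which is iii),
and Theorem \ref{criterion} gives ii). Since $w\bullet(\la+\xi)=\la+w(\kappa+\xi)-\kappa$ for $w\in W_\k$, formula (\ref{char}) follows from Theorem \ref{KW} and the Weyl character formula for $K$.
The two sides of (\ref{fusion}) are then completely reducible and have equal characters.

Each of ii) and iii) provides $\xi\in\La^+_\k$ such that $\mu=\la+\xi$ is regular dominant and $M_{\la,\xi}$ is irreducible.
Under iii), take $\xi=k\rho$ with large $k$. Under ii), take $\xi=0$: the highest weight module $M_\la$ is completely reducible, hence irreducible, and Theorem \ref{criterion} applies to it.

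Let $\bt\in\Pi_\la$. By Proposition \ref{link}, $L_{s_\bt\bullet\mu}$ occurs in the maximal submodule of $\hat M_\mu$. That submodule is $\sum_{\al\in\Pi_\k}\hat M_{s_\al\bullet\mu}$,
so $L_{s_\bt\bullet\mu}$ occurs in one of the summands. Thus
$$
n_\bt(\mu)\bt-n_\al(\mu)\al\in\Z_+\Pi_\la
$$
for some $\al\in\Pi_\k$. As $\al\in\Rm^+_\la$ and $n_\al(\mu)>0$, this forces $\al=\bt$. Hence $\Pi_\la\subset\Rm_\k$ and $\Rm_\la=\Rm_\k$.
\end{proof}

\subsection{Points of finite order and an example of resonance}
\begin{corollary}
\label{finite}
If $t$ has finite order, then all statements of Theorem \ref{main} hold for every $q$ that is not a root of unity.
\end{corollary}
\begin{proof}
For $\al\notin\Rm_\k$, the number $\al(t)$ is a root of unity different from $1$. It cannot be a rational power of $q$.
\end{proof}

For the even sphere, $\g=\mathfrak{so}(2n+1)$ with short roots $\pm\ve_i$ of length $1$, and the base weight of \cite{M1} satisfies $q^{2(\la,\ve_i)}=-q^{-1}$.
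Let $\kappa$ be the half-sum of positive long roots. Then $\rho-\kappa=\frac12\sum_i\ve_i$, so $t=z_\la q^{-2\kappa}$ has $\ve_i(t)=-1$ for all $i$.
This point has finite order, and $\k=\mathfrak{so}(2n)$. By Corollary \ref{finite}, each pseudo-parabolic module is irreducible and hence isomorphic to its non-zero image in $V\tp M_\la$, for all $q$.
This is Conjecture 1 of \cite{M1}.

\begin{remark}
\em
Even the character formula (\ref{char}) may fail at a resonance. Take $\g=\mathfrak{sl}(4)$, with $\al_i=\ve_i-\ve_{i+1}$ of squared length $2$, and $t=q^{2\ve_2}$.
Then $\Pi_\k=\{\al_1+\al_2,\al_3\}$ and $\kappa=\ve_1-\ve_4$. Put $\la=\kappa+\ve_2-\rho$ and $\xi=-\ve_2$.
The singular vectors defining $M_{\la,\xi}$ are $f_2f_11_{\la+\xi}$ and $f_31_{\la+\xi}$, where $f_i=f_{\al_i}$.
The subspace of weight $\la+\xi-\al_1-2\al_2-\al_3$ in the Verma module has dimension $5$, and each singular vector contributes a $2$-dimensional subspace of it.
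These two subspaces meet, because the Serre relations give
$$
\bigl((q+q^{-1})f_2f_3-f_3f_2\bigr)f_2f_1=f_2^2f_1f_3 .
$$
So this weight has multiplicity at least $2$ in $M_{\la,\xi}$, whereas (\ref{char}) would give $1$.
\end{remark}

\section{Equivariant vector bundles over quantum conjugacy classes}
In this section we turn Theorem \ref{main} into a statement about modules over the quantized coordinate ring of $O_t$.

For $N,N'\in\O[\la]$, let $U$ act on $\Hom_\C(N,N')$ by $u\triangleright a=u^{(1)}a\,\gm(u^{(2)})$.
Denote by $\Ec(N,N')$ the sum of its submodules that belong to $\Fin_q(\g)$. For $V\in\Fin_q(\g)$ we have
$$
\Hom_U\bigl(V,\Ec(N,N')\bigr)=\Hom_U(V\tp N,N')\simeq\Hom_U(N,V^*\tp N'),\quad \Ec(N,V\tp N')=V\tp\Ec(N,N').
$$

\subsection{The quantized coordinate ring}
Let $\C_q[G]$ be the span of matrix coefficients of $\Fin_q(\g)$, with the conjugation action $(u\triangleright a)(x)=a\bigl(\gm(u^{(1)})xu^{(2)}\bigr)$.
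Let $\Ru$ be the universal R-matrix whose first leg lies in the negative Borel subalgebra. Put $\Q=\Ru_{21}\Ru$ and $j(a)=(a\tp\id)(\Q)\in U$.
We recall the following standard facts, see \cite{Ma,KS}.

The map $j$ intertwines conjugation with the adjoint action on $U$.
It is an algebra homomorphism when $\C_q[G]$ is given the reflection equation product, which is the ordinary product twisted by R-matrices.
This algebra quantizes the Semenov-Tian-Shansky bracket, \cite{M3}. Its image $\Fc=j(\C_q[G])$ satisfies $\Delta(\Fc)\subset U\tp\Fc$, because
\begin{equation}
(\id\tp\Delta)(\Q)=\Ru_{21}\Q_{13}\Ru_{12}.
\label{coideal}
\end{equation}
For $x\in U$, let $\eps_\la(x)$ be the coefficient of $1_\la$ in $x1_\la$. The triangular form of $\Ru$ gives
\begin{equation}
\eps_\la\bigl(j(a)\bigr)=a(q^{2\la}).
\label{eval}
\end{equation}
For $Y\in\Fin_q(\g)$, the quantum trace of $\Q$ over $Y$ is a central element $c_Y\in\Fc$ of $U$. It acts on $\hat M_\la$ by the scalar $\Tr_Y(z_\la)$.

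\begin{lemma}
\label{orbit}
$\Ann_\Fc L_\la$ is the largest $\ad$-stable subspace of $\Fc$ on which $\eps_\la$ vanishes.
\end{lemma}
\begin{proof}
The annihilator is such a subspace. Let $J$ be another one. The identities
$$
ux=\bigl(\ad(u^{(1)})x\bigr)u^{(2)},\qquad xu=u^{(2)}\bigl(\ad(\gm^{-1}u^{(1)})x\bigr)
$$
show that $JL_\la$ is a submodule and that $JL_\la=JU_q(\mathfrak{b}_-)1_\la\subset U_q(\mathfrak{b}_-)J1_\la$. The last space lies in the sum of weight subspaces below $\la$. Hence $JL_\la=0$.
\end{proof}

\begin{thm}
\label{Kostant}
Let $\la$ be regular dominant.
\begin{enumerate}
\item The homomorphism $\Fc\to\Ec(L_\la,L_\la)$ is surjective.
\item If $\la'$ is regular dominant and $z_{\la'}\in Wz_\la$, then $\Ann_\Fc L_{\la'}=\Ann_\Fc L_\la$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\hat M=\hat M_\la$ and $L=L_\la$, and let $Y\in\Fin_q(\g)$ be irreducible. By Lemma \ref{blocks}, the multiplicity of $Y$ in $\Ec(\hat M,\hat M)$ is $[Y^*\tp\hat M:L]$.
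This equals $\dim Y[0]$, because $L$ occurs in $\hat M_{\la+\nu}$ only for $\nu=0$.
No root takes the value $1$ at $z_\la$, so by Proposition \ref{large} the image of $\Fc$ in $\Ec(\hat M,\hat M)$ contains $V^*\tp V$ for every irreducible $V$.
If the highest weight of $V$ is far enough from the walls, then $[V^*\tp V:Y]=\dim Y[0]$. Hence $\Fc$ maps onto $\Ec(\hat M,\hat M)$.

Since $\hat M$ is projective, the map $\Ec(\hat M,\hat M)\to\Ec(\hat M,L)$ is surjective on every isotypic component. As $\Ec(L,L)\subset\Ec(\hat M,L)$, we obtain 1).

Next we show that $\Ann_\Fc L$ is the greatest proper $\ad$-stable ideal of $\Fc$ containing $\Ann_\Fc\hat M$.
Let $J\supset\Ann_\Fc\hat M$ be an $\ad$-stable ideal with $JL\neq0$. Choose a finite-dimensional submodule $Y\subset J$ with $YL\neq0$.
The action map $Y\tp\hat M\to\hat M$ is a surjective homomorphism, so it has an equivariant section.
The section lies in $Y\tp\Ec(\hat M,\hat M)$, hence it has the form $m\mapsto\sum_iy_i\tp x_im$ with $y_i\in Y$ and $x_i\in\Fc$.
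Then $1-\sum_iy_ix_i\in\Ann_\Fc\hat M$, and $J=\Fc$.

By Lemma \ref{orbit} and (\ref{eval}), the ideal $\Ann_\Fc L_{\la'}$ depends only on $z_{\la'}$. So we may assume $\la'=w(\la+\rho)-\rho$ for some $w\in W$.
Then $\hat M_{\la'}$ and $\hat M_\la$ have the same annihilator by Lemma \ref{annW}, and 2) follows from the previous paragraph.
\end{proof}

From now on $(t,q)$ is non-resonant, $\la$ is a base weight, and $M=M_\la$. Let $I_t$ be the kernel of the action of $\C_q[G]$ on $M$, and put $\Ac_t=\C_q[G]/I_t$.

\begin{corollary}
\label{algebra}
\begin{enumerate}
\item $I_t$ is the largest submodule of $\C_q[G]$ whose elements vanish at $tq^{2\kappa-2\rho}$.
\item $\Ac_t=\Ec(M,M)$, and an irreducible $Y$ occurs in it with multiplicity $\dim Y^K$.
\item $I_t$ depends only on the conjugacy class of $t$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part 1) is Lemma \ref{orbit} with (\ref{eval}). Part 2) follows from Theorem \ref{Kostant} and (\ref{fusion}).
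If $t'=wt$, multiply $w$ on the right by an element of $W_\k$ so that $w\Rm^+_\k\subset\Rm^+$. Then $\kappa'=w\kappa$ and $t'q^{2\kappa'}=w(tq^{2\kappa})$.
Thus $(t',q)$ is non-resonant, and Theorem \ref{Kostant} gives 3).
\end{proof}

\subsection{Projective modules over $\Ac_t$}
Let $\Mod(\Ac_t,\g)$ be the category of finitely generated $U$-equivariant right $\Ac_t$-modules that are sums of objects of $\Fin_q(\g)$.
Morphisms commute with both actions. For $N\in\O_q(t)$ put $\Gamma(N)=\Ec(M,N)$, where $\Ac_t$ acts by composition.

\begin{thm}
\label{equiv}
The functor $\Gamma\colon\O_q(t)\to\Mod(\Ac_t,\g)$ is an equivalence of $\Fin_q(\g)$-module categories.
In particular, every object of $\Mod(\Ac_t,\g)$ is projective over $\Ac_t$, and the Grothendieck group is isomorphic to the representation ring of $K$ as a module over that of $G$.
\end{thm}
\begin{proof}
The functor commutes with tensoring by $V\in\Fin_q(\g)$, so $\Gamma(V\tp M)=V\tp\Ac_t$.
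Morphisms $V\tp\Ac_t\to\Gamma(N)$ form the space $\Hom_U(V,\Gamma(N))=\Hom_U(V\tp M,N)$.
All objects of $\O_q(t)$ are direct summands of modules $V\tp M$, hence $\Gamma$ is fully faithful.

Every object of $\Mod(\Ac_t,\g)$ is a quotient of some $V\tp\Ac_t$. The kernel is a directed union of images of morphisms $V'\tp\Ac_t\to V\tp\Ac_t$.
By full faithfulness and semi-simplicity of $\O_q(t)$, each image is $\Gamma(N')$ for a submodule $N'\subset V\tp M$.
As $V\tp M$ has finite length, the kernel is itself of this form. The quotient is then $\Gamma(N'')$ for a complement $N''$ of $N'$, and it is a direct summand of $V\tp\Ac_t$.
The last assertion follows from (\ref{fusion}).
\end{proof}

\subsection{The classical limit}
We now let $q$ vary while $t$ is fixed. Choose a positive integer $\ell$ with $\ell(\La,\La)\subset2\Z$ and put $v=q^{1/\ell}$.
Let $\Omega\subset\C^\times$ consist of $1$ and of all $v$ that are not roots of unity and make $(t,q)$ non-resonant. The complement of $\Omega$ is countable.
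Let $S\subset\C(v)$ be the ring of functions regular on $\Omega$. It is a principal ideal domain whose maximal ideals are the points of $\Omega$.
An element of a free $S$-module is zero if it vanishes at infinitely many points.

We use Lusztig's integral form of $U$, extended to $S$, and its Weyl modules $V_S$, \cite{L}.
They are $S$-free and specialize to irreducible modules at every point of $\Omega$, the classical ones at $v=1$.
Hence the canonical map from a Weyl module to the dual Weyl module is an isomorphism over $S$.
It follows, by splitting off a maximal weight, that every weight module that is $S$-free of finite rank is a direct sum of Weyl modules.
Homomorphisms between such modules therefore commute with specialization. The R-matrix is defined over $S$, so
$\C_S[G]=\bigoplus_VV_S^*\tp V_S$ is an algebra with fiber $\C_q[G]$ at $v\neq1$ and fiber $\C[G]$ at $v=1$.

\begin{thm}
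\label{quant}
\begin{enumerate}
\item There is an $S$-free equivariant quotient algebra $\Ac_S$ of $\C_S[G]$ whose fiber is $\Ac_t$ at every $v\in\Omega\setminus\{1\}$ and $\C[O_t]$ at $v=1$.
\item For every $\xi\in\La^+_\k$ there is a finitely generated projective equivariant right $\Ac_S$-module whose fiber is $\Gamma(M_{\la,\xi})$ at every $v\in\Omega\setminus\{1\}$,
and the module of sections of $G\times_KX_\xi$ at $v=1$.
\end{enumerate}
\end{thm}
\begin{proof}
1) Let $\eps\colon\C_S[G]\to S$ be evaluation at $tq^{2\kappa-2\rho}$. Write $\C_S[G]=\bigoplus_YY_S\tp H_Y$, where $Y$ is irreducible and $H_Y$ is the free $S$-module of homomorphisms $Y_S\to\C_S[G]$.
Composition with $\eps$ gives an $S$-linear map $\eps_Y\colon H_Y\to Y_S^*$.

At a point of $\Omega$, the largest submodule of the fiber on which $\eps$ vanishes is $\bigoplus_YY\tp\ker\eps_Y(v)$.
For $v\neq1$ it is $I_t$, by Corollary \ref{algebra}. For $v=1$ it is the ideal of the closed subvariety $O_t\simeq G/K$.
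In both cases $Y$ has multiplicity $\dim Y^K$ in the quotient. So $\eps_Y(v)$ has the same rank at all points of $\Omega$.
Therefore the image of $\eps_Y$ is a direct summand of $Y_S^*$, and its kernel is a direct summand of $H_Y$ that commutes with specialization.

Put $I_S=\bigoplus_YY_S\tp\ker\eps_Y$ and $\Ac_S=\C_S[G]/I_S$. The quotient is free and has the required fibers. The submodule $I_S$ is an ideal because all its fibers are.

2) Let $V$ be irreducible with extreme weight $\xi$, and let $\Xi$ be the set of highest weights of its $K$-submodules.
Let $E\subset\End(V_S)\tp\Ac_S$ be the algebra of equivariant endomorphisms of $V_S\tp\Ac_S$. It is free of finite rank over $S$.
Its fiber is $\End_U(V\tp M)$ at $v\neq1$ and $\End_K(V)$ at $v=1$. Each fiber is semi-simple, and its primitive central idempotents are the isotypic projectors labelled by $\Xi$.
We show that these projectors form regular families.

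By (\ref{coideal}), the elements $\Delta(c_Y)$ define central elements of $E$. At $v\neq1$ they act on the $\eta$-isotypic component by $\Tr_Y(tq^{2\kappa+2\eta})$.
For distinct $\eta,\eta'\in\Xi$, the points $tq^{2\kappa+2\eta}$ and $tq^{2\kappa+2\eta'}$ are $W$-conjugate for only finitely many $v$.
Indeed, if $w$ takes one to the other identically in $v$, then $wt=t$ and $w(\kappa+\eta)=\kappa+\eta'$. So $w\in W_\k$, and $\eta=\eta'$.
Hence some linear combination $C\in E$ of the $\Delta(c_Y)$ has pairwise distinct eigenvalues $c_\eta\in S$. Put
$$
P_\eta=\prod_{\eta'\in\Xi\setminus\{\eta\}}\frac{C-c_{\eta'}}{c_\eta-c_{\eta'}}\in E\tp_S\C(v).
$$
At all but finitely many points, $P_\eta$ is the $\eta$-isotypic projector. So the $P_\eta$ are non-zero orthogonal central idempotents with sum $1$.

Suppose that $P_\eta$ has a pole of order $k>0$ at $v_0\in\Omega$. Then $(v-v_0)^kP_\eta$ specializes at $v_0$ to a non-zero central element with zero square, which a semi-simple algebra cannot contain.
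Thus $P_\eta\in E$. The summand $P_\eta E$ of $E$ is non-zero and free, so $P_\eta$ vanishes at no point.
By counting, at each $v_0\in\Omega$ it specializes to the isotypic projector of type $\sigma(\eta)$, for some permutation $\sigma$ of $\Xi$.

To identify $\sigma$, let $P$ be the isotypic projector of type $\eta$ in any fiber, and put $P^0=(\id\tp\eps)(P)\in\End(V)$. We claim that
\begin{equation}
P^0V[\nu]=0\quad\mbox{unless }\nu\leqslant\eta,\qquad P^0V[\eta]\neq0 .
\label{tri}
\end{equation}
At $v=1$ this is clear, since $P^0$ is the $K$-isotypic projector in $V$. At $v\neq1$, the vector $P^0u$ is the coefficient of $1_\la$ in $P(u\tp1_\la)$, which gives the first property.
Since $V\tp1_\la$ generates $V\tp M$ over $U_q(\g_-)$, some $u\in V[\eta]$ has $P(u\tp1_\la)\neq0$. This vector is singular.
Its terms of maximal weight in the second factor involve only singular vectors of $M$. As $M$ is irreducible, the coefficient of $1_\la$ is non-zero, and (\ref{tri}) is proved.

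The first property in (\ref{tri}) holds for $P_\eta$ at almost all points and hence at all of them. The second then gives $\sigma(\eta)\leqslant\eta$ for all $\eta$, so $\sigma$ is the identity.
Since $X_\xi$ occurs once in $V$, the module $P_\xi(V_S\tp\Ac_S)$ has the required fibers.
\end{proof}

Expansion at $v=1$ turns these families into equivariant quantizations over $\C[[\hbar]]$ in the sense of \cite{M1}.
The Poisson bracket on $O_t$ is restricted from $G$, because $\Ac_S$ is a quotient of $\C_S[G]$.

\subsection{Coideal stabilizer subalgebras}
We return to a fixed non-resonant pair $(t,q)$. A point of the quantum class is an algebra homomorphism $\chi\colon\Ac_t\to\C$. We do not discuss when points exist.
Regard $\chi$ as a character of $\Fc$ and put
$$
\Bc_\chi=(\id\tp\chi)\Delta(\Fc)\subset U .
$$
This is the left coideal subalgebra studied in \cite{KS}. By (\ref{coideal}), it is spanned by the entries of the matrices $\Ru_{21}A_1\Ru_{12}$, where $A=(\id\tp\chi)(\Q)$ is taken in all representations from $\Fin_q(\g)$.
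For even spheres, the subalgebra generated by such entries in the vector representation is treated in \cite{M1}, for almost all $q$.

\begin{thm}
\label{B}
For every point $\chi$ there are irreducible $\Bc_\chi$-modules $X_{\xi,\chi}$, $\xi\in\La^+_\k$, of dimension $\dim X_\xi$, such that
$$
V\simeq\bigoplus_\xi X_{\xi,\chi}^{\oplus[V:X_\xi]}\quad\mbox{for all }V\in\Fin_q(\g).
$$
If $t$ has finite order, these modules are pairwise non-isomorphic.
\end{thm}
\begin{proof}
Put $X_{\xi,\chi}=\Gamma(M_{\la,\xi})\tp_{\Ac_t}\C_\chi$, with $\Fc$ acting via $M_{\la,\xi}$.
Let $P\in\End(V)\tp\Ac_t$ be an invariant projector of $V\tp M$ onto a summand $N\simeq M_{\la,\xi}$, and put $P_\chi=(\id\tp\chi)(P)$.
Then $X_{\xi,\chi}\simeq P_\chi V$, where $\Fc$ acts through its homomorphism onto $\Bc_\chi$. Now (\ref{fusion}) gives the decomposition of $V$.

As a $U$-module, $\End(V)\tp\Ac_t\subset\End(V\tp M)$ is $V\tp\Ac_t\tp V^*$. Hence $P\bigl(\End(V)\tp\Ac_t\bigr)P\subset\Ec(N,N)$.
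Theorem \ref{Kostant}, applied to the weight $\la+\xi$, shows that every element of this subalgebra has the form $P\Delta(x)$ with $x\in\Fc$.
Applying $\id\tp\chi$, we find that $\Bc_\chi$ maps onto $\End(P_\chi V)$. So $X_{\xi,\chi}$ is irreducible or zero.

Define an additive function on $K$-modules by $r(X_\xi)=\dim X_{\xi,\chi}$. It is non-negative, and $r(X_0)=1$.
Since $\Gamma$ commutes with tensoring by $V$, formula (\ref{fusion}) gives $r(V\tp X)=r(X)\dim V$. By Lemma \ref{dim}, $r(X_\xi)=\dim X_\xi$.

The elements $c_Y$ act on $X_{\xi,\chi}$ by $\Tr_Y(tq^{2\kappa+2\xi})$. So $X_{\xi,\chi}\simeq X_{\eta,\chi}$ implies $w(tq^{2\kappa+2\xi})=tq^{2\kappa+2\eta}$ for some $w\in W$.
If $t$ has finite order, raising this equality to that order gives $w(\kappa+\xi)=\kappa+\eta$. Then $wt=t$, so $w\in W_\k$ and $\xi=\eta$.
\end{proof}

\appendix
\section{Annihilators of Verma modules}
Here we prove the two facts used in Theorem \ref{Kostant}. The first is obtained by the usual reduction to rank one, cf. \cite{J2,JL}.
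For the second we split off an extreme Verma factor by a central character, a device familiar from \cite{BB}.

\begin{lemma}
\label{annW}
For all $\la\in\h^*$ and $w\in W$, the modules $\hat M_\la$ and $\hat M_{w(\la+\rho)-\rho}$ have the same annihilator in $U$.
\end{lemma}
\begin{proof}
It suffices to take $w=s_\al$ with $\al\in\Pi$. Let $U_\al$ be generated by $U_q(\h)$, $e_\al$, and $f_\al$, and let $U'$ be generated by $U_\al$ and $U_q(\g_+)$.
The span $N_\la$ of the vectors $f_\al^m1_\la$ is a $U'$-module on which all $e_\bt$, $\bt\neq\al$, act by zero, and $\hat M_\la=U\tp_{U'}N_\la$.
By the PBW theorem, $U$ is a free right $U'$-module. Therefore
$$
\Ann_U\hat M_\la=\{u\in U\mid uU\subset U\,\Ann_{U'}N_\la\},
$$
and it is enough to compare the annihilators of the two modules $N$ in $U_\al$.

The Casimir element of $U_\al$ acts on $N_\la$ by a scalar $c$ proportional to $q^{(\la+\rho,\al)}+q^{-(\la+\rho,\al)}$, which is the same for both weights.
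The annihilator is graded by weight. A homogeneous element of $U_\al$ has the form $f_\al^kp$ or $e_\al^kp$, where $p$ is a polynomial in the Casimir element with coefficients in $U_q(\h)$.
It sends $f_\al^m1_\la$ to $p(\la-m\al,c)$ times a vector that is non-zero for all but finitely many $m$.
The function $x\mapsto p(\la-x\al,c)$ is a Laurent polynomial in $q_\al^x$. So the element kills $N_\la$ if and only if $p(\,\cdot\,,c)$ vanishes on the line $\la+\C\al$.
This line is the same for $\la$ and $s_\al(\la+\rho)-\rho$.
\end{proof}

\begin{propn}
\label{large}
Suppose that $\al(z_\la)\neq1$ for all $\al\in\Rm$. Then $\Fc/\Ann_\Fc\hat M_\la$ contains a submodule isomorphic to $V^*\tp V$ for every irreducible $V\in\Fin_q(\g)$.
\end{propn}
\begin{proof}
By Lemma \ref{annW}, we may replace $z_\la$ with any point of its $W$-orbit. As the orbit is finite, we may assume that it contains no point $z_\la q^{-2\bt}$ with $\bt>0$.
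Then $\hat M_\la$ is irreducible by Proposition \ref{link}. By Steinberg's theorem, the stabilizer of $z_\la$ in $W$ is trivial.

Let $u_0\in V$ be the lowest vector and $\nu_0$ its weight. Suppose that $w(z_\la q^{2\nu})=z_\la q^{2\nu_0}$ for some $w\in W$ and some weight $\nu$ of $V$.
Then $wz_\la=z_\la q^{-2(w\nu-\nu_0)}$ with $w\nu\geqslant\nu_0$. Hence $w\nu=\nu_0$ and $wz_\la=z_\la$, so $w=1$ and $\nu=\nu_0$.
Thus the elements $c_Y$ separate $\hat M_{\la+\nu_0}$ from the other Verma factors of $V\tp\hat M_\la$.
A polynomial in them therefore acts as a projector $P$ onto a direct summand isomorphic to $\hat M_{\la+\nu_0}$.

Consider the equivariant map
$$
\psi\colon V^*\tp V\to\End(\hat M_\la),\qquad\psi(\phi\tp u)m=(\phi\tp\id)P(u\tp m).
$$
Since $\Delta(\Fc)\subset U\tp\Fc$, its image lies in the image of $\Fc$. It remains to show that $\psi$ is injective.

If $u$ has weight $\nu>\nu_0$, then $P(u\tp1_\la)=0$ for weight reasons. As $V\tp1_\la$ generates $V\tp\hat M_\la$, the vector $P(u_0\tp1_\la)$ is non-zero, and it is singular.
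Because $\hat M_\la$ is irreducible, the coefficient of $1_\la$ in this vector is $au_0$ with $a\neq0$.
Let $u_0^*\in V^*$ be the weight vector dual to $u_0$. Then the coefficient of $1_\la$ in $\psi(\phi\tp u)1_\la$ is $a\,\phi(u_0)u_0^*(u)$.

So the submodule $\ker\psi$ is annihilated by the element $u_0^*\tp u_0$ of $(V^*\tp V)^*\simeq V^*\tp V^{**}$.
This is the product of a highest and a lowest vector, and it generates the entire tensor product, \cite{L}, Section 23.3. Hence $\ker\psi=0$.
\end{proof}

\section{A characterization of dimension}
The following Liouville-type statement about classical groups is used in Theorem \ref{B}. We keep the notation of Section 3.

\begin{lemma}
\label{dim}
Let $r$ be an additive non-negative function on finite-dimensional $K$-modules. Suppose that $r(X_0)=1$ and $r(V\tp X)=r(X)\dim V$ for all $G$-modules $V$ and all $K$-modules $X$.
Then $r(X)=\dim X$.
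\end{lemma}
\begin{proof}
Let $f$ be the $W_\k$-antisymmetric function on $\kappa+\La$ with $f(\kappa+\xi)=r(X_\xi)$ for $\xi\in\La^+_\k$. By the Weyl character formula, the hypothesis reads
\begin{equation}
\sum_\nu\dim V[\nu]\bigl(f(x+\nu)-f(x)\bigr)=0 .
\label{harm}
\end{equation}
Let $\C[T]=\C[\La]$ act on functions by shifts. Then $f$ is killed by the ideal generated by all $\Tr_V-\dim V$, whose only zero is $1\in T$.
By the Nullstellensatz, $f$ is killed by a power of the augmentation ideal. So $f$ is a polynomial. Let $f_0\neq0$ be its homogeneous part of top degree.

For non-trivial $V$, the sum $\sum_\nu\dim V[\nu]\,\nu$ is zero, and $\sum_\nu\dim V[\nu]\,\nu\tp\nu$ is a positive multiple of the invariant form.
Hence (\ref{harm}) implies that $f_0$ is harmonic. The polynomial $D(x)=\prod_{\al\in\Rm^+_\k}(x,\al)$ is harmonic too, being antisymmetric of minimal degree.

We have $fD\geqslant0$ on $\kappa+\La$, so $f_0D\geqslant0$ on the real span of $\La$. Thus $f_0D$ has positive integral over the unit sphere.
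Homogeneous harmonic polynomials of different degrees are orthogonal there, which gives $\deg f=\deg D$.
Since $f$ is antisymmetric, it is divisible by $D$. Therefore $f=D/D(\kappa)$, and the Weyl dimension formula completes the proof.
\end{proof}

\end{document}
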